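# Solitonic Brane Inflation Beyond the Thin Brane Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

Engel proposed, on the basis of a thin brane parameter count, that a five-dimensional scalar potential with a flat kink should also support an inflating multi-kink state. We prove this in the full Einstein-scalar theory for every smooth potential whose flat kink passes over an intermediate vacuum. No symmetry, thin wall limit or weak gravity limit is assumed. For an open and dense set of these potentials the inflating state has a tachyonic mode, and we construct exact time-dependent solutions in which the thick walls start to move together. For thin branes we solve the problem in closed form for any number of branes. The flat kink guarantees both that the two brane solution exists and that an inelastic merger leaves an expanding universe with positive radiation density.

## I. Introduction

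In the RS2 model, four-dimensional gravity is localized on a flat brane whose tension is tuned against a negative bulk cosmological constant [1]. The brane can be realized as a smooth kink of a bulk scalar field, in which case the tuning becomes one condition on the potential [2]. Following the idea of brane inflation [3], Engel [4] suggested that the same potential could supply an inflationary history: several de Sitter kinks approach one another and merge into the flat one. The evidence was a two brane metric whose five coefficients obey five nonlinear equations. These were solvable for about half of a random sample of tensions and cosmological constants. Thick solutions, and a classification of the thin ones, were left open.

Collisions of thin branes are well studied [5–8]. A collision need not produce an expanding universe [7], and in the related model of Kanno, Soda and Wands [8] the collision and the later expansion each require an inequality among the parameters. Smooth de Sitter walls are known for special potentials, often obtained by choosing the metric first [9]. Titov and Wang recently found composite de Sitter walls through an intermediate vacuum in a particular four-dimensional model [10].

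After Euclidean continuation such walls are Coleman-De Luccia solutions, for which the usual tool is the undershoot/overshoot argument [11,12]. The closest precedent for our approach is due to Brown and Dahlen [13]. They argued, with and without gravity, that an instanton passing over an intervening minimum is accompanied by a second, "double bubble" solution. Here the flat kink plays the part of the first instanton. It is not itself a member of the shooting family, and a solution could also be lost by decompactifying in an intermediate AdS vacuum. We deal with both problems by comparing trajectories directly with the flat kink.

We set $8\pi G_5=1$ and take

$$S=\int d^5x\sqrt{-g}\left[\tfrac12R-\tfrac12(\partial\phi)^2-V(\phi)\right].\tag{1}$$

Call a smooth potential *admissible* if it meets three conditions:

- It has nondegenerate minima $\phi_L<\phi_R$ with $V(\phi_{L,R})=-6k_{L,R}^2<0$.
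- A monotonic flat kink joins them, with a warp factor that decays on both sides.
- It has at least one strict local minimum between them, of any energy.

Our results are the following.

1. Every admissible potential has a smooth de Sitter solution, bounded by regular horizons, in which $\phi$ crosses all the barriers monotonically. Its walls are strictly farther apart than in the flat kink.
2. The lowest scalar mode of this solution has $-4<m_0^2\le0$ in Hubble units. If $m_0^2<0$, there is an exact time-dependent solution which emerges from it in the infinite past and in which the walls approach. This case occurs for an open and dense set of admissible potentials.
3. When the tensions and cosmological constants are read off from the flat kink, Engel's five equations always have an inflating solution, and the merged brane always expands.

Section II proves the first result. Section III treats the instability, with the nonlinear construction given in the Appendix. Section IV solves the thin brane problem and the merger. Section V shows that the marginal case $m_0^2=0$ is exceptional, and Section VI says what remains open.

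## II. Thick branes

Consider

$$ds^2=dy^2+a(y)^2\left(-dt^2+e^{2t}d\vec x^{\,2}\right),\qquad \phi=\phi(y).\tag{2}$$

Primes denote $d/dy$, and subscripts $\phi,z,t$ denote derivatives. With $q=\phi'$, $\alpha=a'/a$ and $h=a^{-2}$, the field equations are

$$q'=V_\phi-4\alpha q,\qquad \alpha'=-h-\tfrac13q^2,\qquad h'=-2\alpha h,\tag{3}$$

$$E\equiv h-\alpha^2=\tfrac16\left(V-\tfrac12q^2\right),\qquad E'=\tfrac23\alpha q^2 .\tag{4}$$

The quantity $6E$ is the tunneling potential of Ref. [14]. We refer to $y$ as the time along a trajectory.

Flat walls obey the same equations with $h=0$. Along the flat kink write $q=Q(\phi)>0$ and $\alpha=w(\phi)$, so that

$$w_\phi=-\tfrac13Q,\qquad Q^2=12w^2+2V,\qquad Q(Q_\phi+4w)=V_\phi .\tag{5}$$

The function $w$ falls from $k_L$ to $-k_R$. It vanishes at one point $\phi_0$, where $V_0\equiv V(\phi_0)>0$. Let $b_-$ and $b_+$ be the first and last critical points of $V$ in $(\phi_L,\phi_R)$. Then $V_\phi>0$ on $(\phi_L,b_-)$ and $V_\phi<0$ on $(b_+,\phi_R)$. The intermediate vacuum ensures that $b_-<b_+$.

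A regular horizon is a point with $a=0$, $|a'|=1$ and $q=0$. Place one at $y=0$, with $\phi(0)=p$. The equations take the form

$$q=a^{-4}\int_0^y a^4V_\phi\,dy,\qquad a''=-a\left(\tfrac14q^2+\tfrac16V\right),\tag{6}$$

and the standard contraction argument gives a unique solution, smooth in $y$ and $p$, with $\phi$ even in $y$. If $V_\phi(p)=0$, then $\phi$ is constant.

For $p\in(\phi_L,b_-)$ the field starts to increase. Call the first later zero of $q$ with $a>0$, if there is one, the *turning point*. At such a point $q'=V_\phi\neq0$, since otherwise uniqueness would make $\phi$ constant. Turning points therefore persist and move continuously with $p$, and the set

$$\mathcal U=\{p\in(\phi_L,b_-):\ \text{there is a turning point, with }\phi\in(b_+,\phi_R)\}$$

is open. We will show that $\mathcal U$ contains an interval starting at $\phi_L$, and that the other end of this interval gives the desired solution.

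*Comparison with the flat kink.* Define

$$r=\frac qQ,\qquad s=\alpha-w,\qquad u=\frac{Q^2-q^2}{12}=E+w^2=h-s(\alpha+w).\tag{7}$$

Equations (3)–(5) give

$$u'=\tfrac23q(\alpha q-wQ),\tag{8}$$

$$s'=-h+\tfrac13q(Q-q)=-h+\frac{4ru}{1+r},\tag{9}$$

$$r'=Q_\phi(1-r^2)+4(w-\alpha r).\tag{10}$$

Initially $u>0$. At a zero of $u$ with $q>0$ we have $q=Q$ and $\alpha^2=w^2+h$, so $u'$ is nonzero and has the sign of $\alpha$. The first zero therefore requires $\alpha<0$. Since $\alpha$ decreases, $u$ then stays negative and the field cannot turn before $\phi_R$. Hence:

**(A)** For $p\in\mathcal U$, $u>0$ up to the turning point.

At $s=0$ we have $u=h$, so $s'=h(3r-1)/(1+r)$. Hence:

**(B)** A positive $s$ stays positive as long as $r>1/3$.

Finally, $\alpha'=-\alpha^2-q^2/4-V/6$. While $\phi$ and $q$ are bounded, $\alpha'\le-\alpha^2/2$ for large $|\alpha|$. Once $\alpha\le0$, $h$ is nondecreasing, and $\alpha'\le-h$ drives $\alpha$ into this regime. Hence:

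**(C)** Once $\alpha\le0$, a trajectory can survive with bounded $\phi$ and $q$ for only a finite time. For large negative $\alpha$ this time is at most $2/|\alpha|$.

*Starting points near $\phi_L$ belong to $\mathcal U$.* Each outer vacuum is a hyperbolic saddle of the flat equations, so $Q$ vanishes there with nonzero slope. Choose small intervals $N_L$ and $N_R$, adjacent to $\phi_L$ and $\phi_R$, such that

$$Q_\phi>0,\ \ w\ge\tfrac78k_L\ \text{ on }N_L,\qquad Q_\phi<0,\ \ w\le-\tfrac78k_R,\ \ Q\le\tfrac12k_R\ \text{ on }N_R .$$

By (5), $V_\phi>0$ on $N_L$ and $V_\phi<0$ on $N_R$. In particular $N_R\subset(b_+,\phi_R)$.

As $p\to\phi_L$, the solution tends on bounded time intervals to AdS, with $\alpha=k_L\coth k_Ly$. For $p$ close to $\phi_L$, we thus have $\alpha<3k_L/2$ for $y\ge1/k_L$, and at $y=2/k_L$ the field is still in $N_L$ with $s>0$. For $y\ge1/k_L$ and $\phi\in N_L$, Eq. (10) gives $r'>k_L/2$ whenever $0\le r\le1/2$. So $r>1/2$ from $y=2/k_L$ until the field leaves $N_L$.

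By (B), $\alpha>w\ge7k_L/8$ throughout this stage. Its duration diverges as $p\to\phi_L$, so $h\to0$ at the exit. There $u>0$ implies $0<s<h/(2w)$, so the whole state converges to that of the flat kink. By continuous dependence, for $p$ close enough to $\phi_L$ the trajectory keeps $r>1/2$ all the way to $N_R$ and enters it with $\alpha<0$. By (B) it still has $s>0$.

In $N_R$, as long as $r\ge1/2$ we have $-k_R<w<\alpha<0$, and therefore $h<u<Q^2/12$. Since $h$ is now increasing, $Q$ is bounded away from zero. The field then stays away from $\phi_R$ while its speed is bounded below. This cannot last, so $r$ falls to $1/2$ in a finite time.

Consider the next interval of length $1/k_R$. While $|\alpha|\le3k_R/2$ and $0\le r\le1/2$, Eq. (10) gives $r'<-k_R/2$, and $h$ grows by at most a factor $e^3$. Thus

$$|\alpha|'=h+\tfrac13q^2\le\frac{e^3+1}{48}k_R^2<\tfrac12k_R^2 .$$

The bound on $|\alpha|$ is maintained, and $r$ reaches zero within the interval. The field cannot reach $\phi_R$ first, because $q\le Q$ and $Q$ vanishes linearly there. Hence $p\in\mathcal U$.

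*The limiting trajectory.* Let

$$p_L=\sup\{p:(\phi_L,p)\subset\mathcal U\}\le b_- ,$$

and let $(0,Y)$ be the maximal interval on which the trajectory starting at $p_L$ exists with $a>0$. Since $\mathcal U$ is open, $p_L\notin\mathcal U$. This trajectory cannot turn before $b_+$, or reach $\phi_R$, because nearby ones would do the same. So it has no turning point and stays below $\phi_R$.

For any $y<Y$, trajectories with $p$ just below $p_L$ turn later than $y$. This also holds in the constant case $p_L=b_-$, because $b_-<b_+$. Passing to the limit in (A) gives $0\le q\le Q$ on $(0,Y)$.

*$Y$ is finite.* Suppose $Y=\infty$. By (C), $\alpha>0$ forever. Then $E$ can never be positive, since it is nondecreasing and $\alpha'\le-h\le-E$. It follows that $\phi<\phi_0$ always. Indeed, at a crossing of $\phi_0$ we would have $E=u>0$, and a start at $p_L\ge\phi_0$ would give $6E=V(p_L)\ge V_0$.

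The monotonic quantities $\phi$, $\alpha$ and $h$ converge, and by (4) so does $q$. The equation for $\alpha'$ forces $h,q\to0$. At the limiting field value $w\ge0$ and $\alpha^2=w^2-Q^2/12$. Thus $s\to-2\delta$ for some $\delta>0$.

For every $\epsilon>0$ there is consequently a $p\in\mathcal U$, close to $p_L$, whose trajectory passes before turning through a state with

$$\alpha>0,\qquad h<\epsilon,\qquad s<-\delta .$$

Follow it onward. We have $E<\epsilon$ from then on, since $E\le h<\epsilon$ while $\alpha\ge0$, and $E$ decreases afterwards. While $\alpha\ge0$ and $s<0$, the field lies below $\phi_0$, in a fixed interval where $Q$ is bounded below. By (7), (9) and (A),

$$\frac{d|s|}{d\phi}\ge-\frac{4u}{Q}\ge-C(\epsilon+|s|),$$

with $C$ independent of $\epsilon$. For small $\epsilon$, Gronwall's inequality gives $|s|\ge\delta_1\equiv\frac12\delta e^{-C(\phi_0-\phi_L)}$. So $w\ge\delta_1$ for as long as $\alpha\ge0$.

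At the turning point $V=6E<6\epsilon$. For small $\epsilon$ this point lies beyond $\phi_0$, because any point of $(b_+,\phi_0]$ has $V\ge V_0$. Fix $\eta>0$, independent of $\epsilon$, such that $w<\delta_1$ and $V\ge V_0/2$ on $[\phi_0-\eta,\phi_0]$. The trajectory crosses this whole interval with $\alpha<0$ and $q^2=2V-12E\ge V_0/2$. Integrating $\alpha_\phi\le-q/3$ and $E_\phi=\frac23\alpha q$ across it gives

$$u(\phi_0)=E(\phi_0)\le\epsilon-\frac{V_0\eta^2}{18}.$$

This is negative for small $\epsilon$, contradicting (A). Hence $Y<\infty$.

*The second horizon.* Since $\phi$ and $q$ are bounded, Eq. (6) shows that $a$ and $a'$ have limits at $Y$. Maximality requires $a(Y)=0$, and (4) gives $a'(Y)=-1$. Also $a^4q\to0$, so $q=-a^{-4}\int_y^Ya^4V_\phi\,dy\to0$. Thus $Y$ is a regular horizon. Let $p_R=\phi(Y)$.

For $p$ just below $p_L$, the trajectory comes arbitrarily close to $p_R$ with $\alpha$ arbitrarily negative. By (A) and (C), it then turns within a field distance $2\max Q/|\alpha|$. The turning points therefore converge to $p_R$, so $p_R\ge b_+>b_-\ge p_L$. The solution is not constant, and so neither endpoint is a critical point of $V$. Finally, $u\ge0$ cannot have a zero, because $u'\ne0$ at any zero.

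We have proved the main result. **Every admissible potential has a solution of the form (2), with regular horizons at $y=0$ and $y=Y$, such that**

$$\phi_L<\phi(0)<b_-,\qquad b_+<\phi(Y)<\phi_R,\qquad 0<\phi'<Q(\phi)\quad\text{on }(0,Y).\tag{11}$$

## III. Inflation

Every surface of constant $\phi$ in this solution is a de Sitter space with Hubble rate $1/a$. Since $(a^4q)'=a^4V_\phi$, the flux $a^4q$ has a peak at each barrier and a trough at each intermediate vacuum. In this sense there is one wall per barrier. By (11), the proper distance $\int d\phi/q$ between any two walls exceeds its value in the flat kink, where they are bound into one brane. How sharply the walls are resolved depends on $V$.

To see whether this stage can end, we need the scalar spectrum. Let $dz=dy/a$, so that $z$ runs over the real line. Near the horizons $a\propto e^{-|z|}$ and $\phi_z\propto a^2$. Write the perturbed metric as

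$$ds^2=a^2\left[(1+2\Phi)dz^2+(1-\Phi)(-dt^2+e^{2t}d\vec x^{\,2})\right].$$

For a mode with $\Box_4\psi=m^2\psi$, the linearized field equations reduce to [15, Eqs. (8) and (17a)]

$$\Phi=\frac{X(z)}{a^2}\psi,\qquad \delta\phi=\frac{3X_z}{2a^2\phi_z}\psi,\tag{12}$$

$$-(gX_z)_z+\frac Xa=(m^2+4)gX,\qquad g=\frac{3}{2a\phi_z^2}.\tag{13}$$

In terms of $\sqrt g\,X$ this is a Schrödinger problem on the line, with continuum starting at $m^2=9/4$. Multiplying (13) by $X$ and integrating shows that every eigenvalue has $m^2>-4$. At $m^2=0$ the solutions behave near a horizon as $a^4$, which is normalizable, or as $a$, which is not.

The shooting family supplies an $m^2=0$ solution. Let $\delta$ now denote $\partial/\partial p$ at fixed $\phi$, evaluated at $p_L$, and put $X=a^4\delta E$. Using $q\,\delta q=-6\,\delta E$ and $\delta h=\delta E+2\alpha\,\delta\alpha$, the variation of (3) and (4) is

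$$X'=\tfrac23a^4q^2\delta\alpha,\qquad (a^2\delta\alpha)'=\frac1{a^2}\left(1-\frac{6h}{q^2}\right)X .\tag{14}$$

Eliminating $\delta\alpha$ gives (13) with $m^2=0$.

Near the left horizon $q^2/2\simeq V_\phi(p)(\phi-p)/5$, so $X\simeq a^4V_\phi(p_L)/30$. This is positive and normalizable. Near the right horizon $X=ca+o(a)$ and $X'\to-c$ for some constant $c$. We claim that $c\le0$.

The solutions with a regular right horizon near $p_R$ fill an invariant surface $q=\Gamma(a,\phi)$, defined for small $a$ and for $\phi$ near $p_R$. By (6), $\Gamma=\kappa a+O(a^3)$ with $\kappa=|V_\phi|/5$. A trajectory with $p$ just below $p_L$ stays in this range of $(a,\phi)$ until its turning point, where $q=0<\Gamma$. It cannot cross the surface, so it has $q<\Gamma$ throughout the range. Since $q=\Gamma$ at $p=p_L$, we obtain $\delta(q-\Gamma)\ge0$ at each $\phi$ just below $p_R$.

On the other hand, if $c\neq0$, Eq. (14) with $q\simeq\kappa a$ and $\alpha\simeq-1/a$ gives

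$$\delta q\simeq-\frac{6c}{\kappa a^4},\qquad \delta\alpha\simeq-\frac{3c}{2\kappa^2a^6},\qquad \delta a=-\tfrac12a^3\delta h\simeq-\frac{3c}{2\kappa^2a^4}.$$

Then $\delta(q-\Gamma)\simeq-9c/(2\kappa a^4)$, which proves the claim.

If $c=0$, zero is an eigenvalue. If $c<0$, then $X$ has a node, and cutting $X$ off at that node gives a trial function with Rayleigh quotient $m^2=0$. In either case the lowest eigenvalue satisfies

$$-4<m_0^2\le0 .\tag{15}$$

The lower end is the known radion mass for thin de Sitter branes [16].

Suppose $m_0^2<0$, and write $m_0^2=-\lambda(\lambda+3)$ with $0<\lambda<1$. Then $\psi=e^{\lambda t}$ is a growing mode. The ground state has no nodes, so we may choose $X<0$. Let $d$ be the proper distance between the surfaces $\phi=b_-$ and $\phi=b_+$. Each surface is displaced by a proper distance $-a\,\delta\phi/\phi_z=-gX_z\psi$, so to first order

$$\Delta d=\psi\int\left[\frac Xa-(gX_z)_z\right]dz=(m_0^2+4)\,e^{\lambda t}\int gX\,dz<0,\tag{16}$$

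with the integrals taken between the two surfaces. Tilting the time slices changes $d$ only at second order, so this is gauge independent.

The Appendix shows that this mode is the leading term of an exact solution. **If $m_0^2<0$, the full field equations have a smooth solution, defined for all $z$ and all $t$ below some $T$, which tends to (2) as $t\to-\infty$ and has**

$$d(t)=d_0-d_1e^{\lambda t}+o(e^{\lambda t}),\qquad d_1>0 .\tag{17}$$

This is the thick counterpart of the early stage of Engel's solution, in which the proper separation of the branes also tends to a constant in the far past.

## IV. Brane merger

To follow the motion as far as the collision we use the thin brane model of Ref. [4], with its parameters taken from the flat kink. Choose $N-1\ge1$ intermediate vacua, and label these and the outer vacua in order by $j=0,\dots,N$. Let $\Lambda_j$, $w_j$ and $u_j$ be the values of $V$, $w$ and $Q^2/12$ there. Give brane $j$ the tension $3\sigma_j=\int Q\,d\phi$ of the segment between vacua $j-1$ and $j$. Then (5) gives

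$$\sigma_j=w_{j-1}-w_j>0,\qquad \tfrac16\Lambda_j=u_j-w_j^2,\tag{18}$$

where $w_0=k_L$, $w_N=-k_R$, $u_0=u_N=0$, and all other $u_j$ are positive. Tensions and cosmological constants sampled independently do not in general obey these relations.

Take $ds^2=\Omega^{-2}\eta_{AB}dx^Adx^B$ for $t\le0$, with

$$\Omega=b+ez+ft+\tfrac12\sum_{j=1}^N\sigma_j\cosh\theta_j\,|z-t\tanh\theta_j| ,\tag{19}$$

where $b>0$ and $\theta_1>\dots>\theta_N$. For $N=2$, up to a boost, this is the ansatz of Ref. [4]. The Einstein tensor is

$$G_{AB}=\frac{3}{\Omega}\left(\partial_A\partial_B\Omega-\eta_{AB}\partial^2\Omega\right)+\frac{6(\partial\Omega)^2}{\Omega^2}\eta_{AB}.$$

The coefficients in (19) already match the brane sources. What remains is $(\partial\Omega)^2=-\Lambda_j/6$ in each region.

In a frame of rapidity $\theta$, define

$$H=-(\cosh\theta\,\partial_t+\sinh\theta\,\partial_z)\Omega,\qquad \alpha=-(\sinh\theta\,\partial_t+\cosh\theta\,\partial_z)\Omega .$$

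Within region $j$ they satisfy

$$\frac{dH}{d\theta}=\alpha,\qquad\frac{d\alpha}{d\theta}=H,\qquad \alpha^2-H^2=w_j^2-u_j .\tag{20}$$

In the rest frame of brane $j$, $H$ is continuous across the brane and equals its Hubble rate $H_j$, while $\alpha$ drops by $\sigma_j$. So $s_j=\alpha-w$ is the same on both sides. Applying (20) to each side gives

$$s_j=\frac{u_j-u_{j-1}}{2\sigma_j},\qquad H_j^2=s_j^2+2w_js_j+u_j .\tag{21}$$

Suppose all the branes inflate, $H_j>0$. In region $j$ the function $H(\theta)$ has at most one zero, at which it changes sign, so it is positive between $\theta_{j+1}$ and $\theta_j$. Then $\alpha$ increases with $\theta$ there, which requires

$$s_1>s_2>\dots>s_N .\tag{22}$$

Conversely, assume (22) and define

$$H(s)=\Big[s^2+\max_{0\le j\le N}(u_j+2w_js)\Big]^{1/2}.\tag{23}$$

This is positive, by the term $j=0$ for $s>0$, the term $j=N$ for $s<0$, and any other term for $s=0$. Terms $j$ and $j-1$ differ by $2\sigma_j(s_j-s)$, so term $j$ is the largest on $[s_{j+1},s_j]$. Hence $H=H(s)$ and $\alpha=w_j+s$ solve (20) in region $j$, with $d\theta=ds/H(s)$. All the matching conditions hold if

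$$H_j=H(s_j),\qquad \theta_j-\theta_{j+1}=\int_{s_{j+1}}^{s_j}\frac{ds}{H(s)},\tag{24}$$

with $e$ and $f$ fixed by the values of $H$ and $\alpha$ at the first brane. For $t\le0$ the resulting $\Omega$ is positive on each brane, linear between them, and increasing outward beyond them. It is therefore positive everywhere.

**An inflating solution of the form (19) exists if and only if (22) holds, that is, if and only if the polygonal line through the points $(w_j,u_j)$ is strictly concave. It is unique up to a boost and the choice of $b$.**

For two walls, (22) is the five-dimensional version of the nesting condition in Ref. [13, Eq. (19)]. The flat kink makes it automatic:

$$s_1=\frac{u_1}{2\sigma_1}>0>-\frac{u_1}{2\sigma_2}=s_2 .$$

Now suppose that the branes stick together at $t=0$ and emit nothing into the bulk. The final brane has the tension $3(k_L+k_R)$ of the flat kink, and any remaining energy density $\rho$ becomes radiation on it. We match the geometry around the collision in the standard way [6].

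Define $\chi_{L,R}>0$ by $\cosh\chi_L=1+s_1/k_L$ and $\cosh\chi_R=1-s_N/k_R$. In the two outer regions

$$H=k_L\sinh(\chi_L+\theta-\theta_1),\qquad H=k_R\sinh(\chi_R-\theta+\theta_N).$$

These agree at exactly one rapidity, which is that of the final brane. Their common value $H_f$ is its initial Hubble rate. Adding the two arguments and using (24),

$$\operatorname{arcsinh}\frac{H_f}{k_L}+\operatorname{arcsinh}\frac{H_f}{k_R}=\chi_L+\chi_R-(\theta_1-\theta_N)=\int_{s_N}^{s_1}\left[\frac1{\bar H(s)}-\frac1{H(s)}\right]ds .\tag{25}$$

Here $\bar H$ is (23) with only the terms $j=0$ and $j=N$ kept. Since $\bar H\le H$, with strict inequality near $s=0$, the integral is positive. **Thus $H_f>0$ for every solution and every $N$.** The junction condition gives

$$\frac\rho3=\sqrt{k_L^2+H_f^2}-k_L+\sqrt{k_R^2+H_f^2}-k_R>0 .\tag{26}$$

This is the Friedmann equation of a tuned RS2 brane, which becomes flat as the radiation redshifts.

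For an even triple well, $k_L=k_R=k$ and $w_1=0$. The two branes move with speeds $\pm v$, and with $\gamma=(1-v^2)^{-1/2}$ the formulas reduce to

$$v^2=\frac{\Lambda_1}{\Lambda_1+4|\Lambda_0|},\qquad H_{1,2}=\gamma\sqrt{\frac{\Lambda_1}{6}},\qquad H_f=\frac12\sqrt{\frac{\Lambda_1}6},\qquad \rho=6k(\gamma-1).$$

The intermediate vacuum matters. Parameter counting led Ref. [4] to expect a three brane state for a double well as well. There each wall has $\sigma=2k$, which forces $\alpha=k$ on its left and $\alpha=-k$ on its right. A boost cannot reverse the sign of $\alpha$ when $\alpha^2-H^2>0$, so no such state of the form (19) exists.

## V. Fine tuning

The solution (11) needs no tuning beyond that of the flat kink. The time-dependent solution (17) also needs $m_0^2\ne0$. Let $\mathcal G$ be the set of admissible potentials having a solution (11) with $m_0^2<0$ and no zero eigenvalue. We show that $\mathcal G$ is open and dense among admissible potentials, in the $C^\infty$ topology on compact field intervals.

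For openness, note that at a fixed intermediate value of $\phi$, the solutions regular on the left and on the right trace two curves in the $(\alpha,q)$ plane. By (14), their tangents are the data of the $m^2=0$ solutions normalizable on the left and on the right. If there is no zero eigenvalue the curves cross transversally, so the solution survives a small change of $V$. A compactly supported trial function with negative Rayleigh quotient survives too.

For density, suppose the solution of Section II has a normalizable zero mode $X$. Otherwise the potential is already in $\mathcal G$. With $\mathcal H=a_z/a$, the background equations read

$$\phi_z^2=3(\mathcal H^2-\mathcal H_z-1),\qquad V=-\frac{3}{2a^2}(\mathcal H_z+3\mathcal H^2-3).\tag{27}$$

As in Ref. [9], we use these to define a potential from a warp factor. Add a small, smooth, compactly supported function $\beta(z)$ to $\ln a$. This gives a solution for a nearby potential, which is unchanged to the left of the perturbation and translated in $\phi$ to its right. First-order perturbation theory in (13) shifts the zero eigenvalue by

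$$\Delta m^2\int gX^2dz=\int\beta\left[3F_{zz}+6(\mathcal HF)_z-\phi_z^2F-\frac{X^2}a\right]dz,\qquad F=\frac{g(X_z^2-4X^2)}{\phi_z^2}.$$

Near the left horizon $X\propto a^4$, $F\propto1/a$ and $\mathcal H\to1$, so the bracket behaves as $-3F$ and does not vanish identically. An arbitrarily small $\beta$ therefore makes this eigenvalue negative, while the others stay away from zero.

It remains to restore the flat kink. In the new potential, continue $w$ from the left using $w_\phi=-\frac13\sqrt{12w^2+2V}$. On a compact interval between $p_R$ and $\phi_R$, the result is close to the translate of the original $w$. Interpolate between the two with a fixed smooth cutoff, and redefine $V=\frac92w_\phi^2-6w^2$ on that interval. This small change yields an admissible potential. It does not affect the de Sitter solution, which never passes $p_R$. Hence $\mathcal G$ is dense.

These statements concern the potential. As in Ref. [8], a long period of inflation still requires initial data close to the unstable solution.

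## VI. Conclusion

A flat kink which passes over an intermediate vacuum is always accompanied, in the same potential, by a smooth inflating state with more widely separated walls. Generically that state is the past limit of an exact solution in which the walls approach. For thin branes, the flat kink also guarantees the collision and, if the collision is inelastic, the expansion of the final universe.

We have not proved that thick walls complete the merger. The solution (17) covers the inflating stage and the onset of the motion, while Section IV assumes that the branes stick. Deciding between merger, rebound and gravitational collapse requires control of the nonlinear collision. The density perturbations on the final brane also remain to be calculated.

## VII. Appendix

We construct the solution (17) by building a high-order approximation and correcting it, following Grenier's method for nonlinear instabilities [17]. Take

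$$ds^2=e^{2A}(-dt^2+dz^2)+e^{2B}d\vec x^{\,2},$$

and let subscripts $\pm$ denote $\partial_\pm=\partial_z\pm\partial_t$. The field equations consist of the evolution equations

$$\begin{aligned}B_{+-}&=-3B_+B_--\tfrac23e^{2A}V,\\ A_{+-}&=3B_+B_--\tfrac12\phi_+\phi_-+\tfrac13e^{2A}V,\\ \phi_{+-}&=-\tfrac32(B_+\phi_-+B_-\phi_+)+e^{2A}V_\phi,\end{aligned}\tag{28}$$

and the constraints

$$C_\pm\equiv B_{\pm\pm}+B_\pm^2-2A_\pm B_\pm+\tfrac13\phi_\pm^2=0 .$$

Differentiating $C_\pm$ and using (28) gives

$$\partial_\mp(e^{3B}C_\pm)=0 .\tag{29}$$

The background has $A=\ln a$ and $B=\ln a+t$. The deviation $\Psi$ of $(A,B,\phi)$ from it obeys a semilinear wave system

$$L(\partial_t)\Psi=\mathcal N(z,\Psi,\Psi_t,\Psi_z),$$

where $L=\partial_t^2-\partial_z^2+$ lower-order terms, and $\mathcal N$ vanishes to second order in $\Psi$ and its derivatives. The coefficients are independent of $t$ and bounded in $z$, together with all their derivatives. Below, $W^n$ is the Sobolev space of functions on the line with $n$ square-integrable derivatives.

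*First order.* The ground state of (13) decays as $a^{4+\lambda}$. Let $\xi(z)$ be the decaying solution of

$$\lambda^2\xi-\xi_{zz}=\frac{3X}{2a^2}.$$

The vector field $e^{\lambda t}(\lambda\xi\,\partial_t+\xi_z\partial_z)$ takes the mode (12) into the present gauge. The result is $e^{\lambda t}\Psi_1$, where

$$\Psi_1=\left(-\frac X{2a^2}+\mathcal H\xi_z+\lambda^2\xi,\ \ -\frac X{2a^2}+\mathcal H\xi_z+\lambda\xi,\ \ \frac{3X_z}{2a^2\phi_z}+\phi_z\xi_z\right).$$

This decays at least as fast as $e^{-\lambda|z|}$, together with all its derivatives.

*Higher orders.* Replace $\partial_t$ by a complex number $\mu$. As $z\to\pm\infty$ we have $\mathcal H\to\mp1$ and $a,\phi_z\to0$. The operator $L(\mu)$ then becomes triangular with constant coefficients. Acting on $e^{i\nu z}$, its diagonal entries are

$$(\mu-i\mathcal H\nu)(\mu+\ell+i\mathcal H\nu),\qquad \ell=0,\,6,\,3 .$$

None vanishes for real $\nu$ and $\operatorname{Re}\mu>0$. Hence $L(\mu):W^{n+2}\to W^n$ is Fredholm in this half plane. It is invertible for large real $\mu$, where $\mu^2-\partial_z^2$ dominates. By the analytic Fredholm theorem, $L(\mu)^{-1}$ is meromorphic there.

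For a source $J(z)$ lying in every $W^n$, the equation $L(\partial_t)\Psi=t^le^{j\lambda t}J$ with $j\ge1$ is therefore solved by

$$\Psi=\operatorname*{Res}_{\mu=j\lambda}\ \frac{l!\,e^{\mu t}L(\mu)^{-1}J}{(\mu-j\lambda)^{l+1}} .$$

This is $e^{j\lambda t}$ times a polynomial in $t$ with coefficients in every $W^n$, whether or not $j\lambda$ is a pole. Expanding $\mathcal N$ and solving order by order gives, for any $M$, an approximation

$$\Psi^{(M)}=e^{\lambda t}\Psi_1+\sum_{j=2}^Me^{j\lambda t}\Psi_j(t,z).$$

Its error $\mathcal E=L\Psi^{(M)}-\mathcal N(\Psi^{(M)})$ is $O(e^{M\lambda t})$ in every $W^n$ as $t\to-\infty$.

*The remainder.* The standard energy estimate bounds the linear evolution operator $P(t)$ on $W^3\times W^2$ by $Ce^{Kt}$ for $t\ge0$, for some constants $C$ and $K$. Choose $M\ge2$ with $M\lambda>K$. Then $\Psi=\Psi^{(M)}+Z$ solves (28) if

$$(Z,Z_t)(t)=\int_{-\infty}^tP(t-\tau)\left(0,\ \mathcal N(\Psi^{(M)}+Z)-\mathcal N(\Psi^{(M)})-\mathcal E\right)(\tau)\,d\tau .$$

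Use the norm $\sup_{t\le T}e^{-M\lambda t}\|(Z,Z_t)\|_{W^3\times W^2}$. The contribution of $\mathcal E$ is bounded in this norm. Since $W^2$ is an algebra and $\mathcal N$ is at least quadratic, the right side has Lipschitz constant $O(e^{\lambda T})$ on any fixed ball. For sufficiently negative $T$ it is a contraction of a suitable ball, which gives an exact solution of (28). This solution is smooth, because the same argument applies in every higher Sobolev norm at earlier times, and regularity propagates while $\Psi$ and its first derivatives are bounded.

Finally, $C_\pm$ are bounded on this solution, and $e^{3B}\to0$ uniformly in $z$ as $t\to-\infty$. By (29), $e^{3B}C_\pm$ is constant along null rays that extend to $t=-\infty$. Hence $C_\pm=0$, and all of Einstein's equations hold. Since $\Psi=e^{\lambda t}\Psi_1+o(e^{\lambda t})$, Eq. (17) follows from (16).

## References

[1] L. Randall and R. Sundrum, Phys. Rev. Lett. **83**, 4690 (1999).

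[2] O. DeWolfe, D. Z. Freedman, S. S. Gubser and A. Karch, Phys. Rev. D **62**, 046008 (2000).

[3] G. Dvali and S.-H. H. Tye, Phys. Lett. B **450**, 72 (1999).

[4] K. T. Engel, "Solitonic Brane Inflation," arXiv:1003.1985.

[5] M. Bucher, arXiv:hep-th/0107148.

[6] A. Neronov, arXiv:hep-th/0109090; D. Langlois, K. Maeda and D. Wands, Phys. Rev. Lett. **88**, 181301 (2002).

[7] J. J. Blanco-Pillado, M. Bucher, S. Ghassemi and F. Glanois, arXiv:hep-th/0306151.

[8] S. Kanno, J. Soda and D. Wands, arXiv:hep-th/0506167.

[9] S. Kobayashi, K. Koyama and J. Soda, arXiv:hep-th/0107025; N. Sasakura, arXiv:hep-th/0201130; X. Dong and D. Harlow, arXiv:1109.0011.

[10] A. Titov and X. Wang, arXiv:2612.00129.

[11] S. Coleman, Phys. Rev. D **15**, 2929 (1977); S. Coleman and F. De Luccia, Phys. Rev. D **21**, 3305 (1980).

[12] R. Bousso, B. Freivogel and M. Lippert, arXiv:hep-th/0603105.

[13] A. R. Brown and A. Dahlen, arXiv:1106.0527.

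[14] J. R. Espinosa, arXiv:1808.00420.

[15] A. V. Frolov and L. Kofman, arXiv:hep-th/0309002.

[16] U. Gen and M. Sasaki, Prog. Theor. Phys. **105**, 591 (2001).

[17] E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).
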